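\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}
\title{Finitely many moves on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pachner's theorem connects any two triangulations of a closed PL manifold by finitely many types of local moves, and cross-flips do the same for balanced triangulations. We prove that flag triangulations admit such a theorem if and only if the dimension is at most four. In dimension three, subdivisions of edges of degree $4$, $5$, $6$ and $7$ suffice, and $7$ is optimal. In dimension four the proof uses the Lefschetz theorem for manifolds, and the moves have size $O(1+b_2^{1/3})$, which is again optimal. In higher dimensions no finite set of moves works for any manifold. The same threshold holds for balanced flag triangulations, whereas the flag analog of Pachner's shelling theorem already fails in dimension three.
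\end{abstract}
\maketitle

\section{Introduction}
A \emph{local move of size at most $N$} on a triangulated $d$-manifold replaces a subcomplex that is a $d$-ball by another $d$-ball with the same boundary, where both balls have at most $N$ facets. For fixed $d$ and $N$ there are only finitely many types of such moves. The basic examples are the bistellar flips, for which Pachner \cite[Theorem 5.5]{Pac} proved:

\begin{theorem}\label{pachner}
Any two triangulations of a closed PL manifold are connected by a sequence of bistellar flips.
\end{theorem}

For manifolds with boundary he proved the same with shellings and inverse shellings. Both theorems have analogs for balanced, i.e., properly $(d+1)$-colored, triangulations. Izmestiev, Klee and Novik \cite{IKN} found a finite set of moves, the cross-flips, for closed balanced manifolds. Juhnke-Kubitzke and Venturello \cite{JKV} showed that shellings and inverse shellings can be chosen to preserve balancedness.

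This article concerns \emph{flag} triangulations, in which every clique of the graph is a face. They govern nonpositive curvature of cube complexes and are the subject of the Charney--Davis and Gal conjectures. Lutz and Nevo \cite{LN} showed that PL homeomorphic flag complexes are connected by edge subdivisions and their inverses through flag complexes. For surfaces this is a single move; see also \cite{BDS}. In dimension $d\geq3$ it is an infinite family, because the link of an edge can be arbitrarily large. As far as we know, neither a sufficient finite set of moves nor an obstruction to one was known for any $d\geq3$. Our main result settles the question for every closed manifold.

\begin{theorem}\label{main}
Let $M$ be a closed PL manifold of dimension $d\geq2$.
\begin{enumerate}
\item If $d\leq4$, there is an $N$ such that any two flag triangulations of $M$ are connected, through flag triangulations, by subdivisions of edges lying in at most $N$ facets and their inverses.
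\item If $d\geq5$, then for every $N$ the flag triangulations of $M$ fall into infinitely many classes under flag-preserving local moves of size at most $N$.
\end{enumerate}
\end{theorem}

In dimension three we find the best $N$ that works for all manifolds. Since edges of flag $3$-manifolds lie in at least four facets, the result is a list of four moves.

\begin{theorem}\label{three}
For $d=3$ one can take $N=7$ in Theorem \ref{main}. There is a closed $3$-manifold for which $N=6$ does not suffice.
\end{theorem}

In dimension four every manifold has a finite set of moves, but no finite set serves all manifolds. Let $b_2(M)=\dim H_2(M;\mathbb F_2)$.

\begin{theorem}\label{four}
For $d=4$ one can take $N\leq C(1+b_2(M)^{1/3})$ in Theorem \ref{main}, with an absolute constant $C$. For every $n\geq16$ there is a closed PL $4$-manifold with $b_2\leq2n^3$ whose flag triangulations are not connected by flag-preserving local moves of size less than $n/3$.
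\end{theorem}

We also decide whether the theorems of \cite{IKN} and \cite{JKV} survive the flag condition.

\begin{theorem}\label{balanced}
\begin{enumerate}
\item The balanced flag triangulations of a closed PL $d$-manifold, $d\geq 2$, are connected by local moves of bounded size that preserve flagness and the coloring if and only if $d\leq4$.
\item Let $M$ be a compact PL manifold of dimension $d\geq3$ with non-empty boundary, and let $N\geq1$. Then $M$ has two balanced flag triangulations that are not connected by any sequence of shellings and inverse shellings which returns to a flag complex at least every $N$ steps.
\end{enumerate}
\end{theorem}

The threshold has the following source. A small move cannot delete an edge that lies in many triangles, and in a flag complex a triangle persists as long as its edges do. So a $2$-dimensional subcomplex whose edges all lie in many of its triangles can never be destroyed. Such complexes embed in $\mathbb R^5$. The Gr\"unbaum--Kalai--Sarkaria inequality, proved by Adiprasito \cite{Adi}, excludes them from a fixed $4$-manifold. We show that for $d\leq 4$ there is no other obstruction.

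The article is organized as follows. Section \ref{s2} collects background. Section \ref{s3} proves the positive results up to dimension four, Section \ref{s4} proves Theorem \ref{three}, and Section \ref{s5} gives the remaining obstructions. Section \ref{s6} lists open problems.

\section{Simplicial complexes and moves}\label{s2}

\subsection{Notation}
Manifolds are connected. Triangulations are combinatorial and are considered up to isomorphism. We write $\lk$, $\st$ and $*$ for link, closed star and join, and $f_i$ for the number of $i$-faces. A face is identified with the simplex it spans, and we write $ab$ for $\{a,b\}$. A subcomplex is \emph{induced} if it contains every face spanned by its vertices. In a flag complex all links are flag and induced.

\subsection{Stellar subdivisions}
We write $\sd_\sigma K$ for the stellar subdivision of $K$ at a face $\sigma$. If $\sigma$ is an edge, the new vertex is its \emph{midpoint}. Edge subdivisions preserve flagness, and stellar subdivisions preserve shellability \cite{PB}. The next rule is standard (see \cite[Section 5]{LN}) and is checked by inspecting one triangle.

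\begin{lemma}\label{commute}
Let $e\neq f$ be edges of $K$ with midpoints $z$ and $m$. If they lie in no common triangle, then $\sd_f\sd_eK=\sd_e\sd_fK$. If $e=ab$ and $f=ax$ lie in a triangle $abx$, then
$$\sd_{zx}\sd_f\sd_eK=\sd_{bm}\sd_e\sd_fK.$$
Here the edges $zx$ and $bm$ have links $\partial(bm)*\lk_K(abx)$ and $\partial(zx)*\lk_K(abx)$.
\end{lemma}

\subsection{Bistellar flips and shellable balls}
Suppose $\lk_K(A)=\partial R$ with $R\notin K$. The \emph{bistellar flip} replaces $A*\partial R$ by $\partial A*R$. If $K'$ is the result, then $\sd_AK=\sd_RK'$. We recall a lemma of Pachner in the form of \cite[Lemma 5.7]{Lic}.

\begin{lemma}\label{cone}
Let $B$ be a shellable $d$-ball in a triangulated $d$-manifold, and let $z$ be a new vertex. Then $B$ can be replaced by $z*\partial B$ by a sequence of flips. Every face created contains $z$, and every face removed contains $z$ or is interior to $B$.
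\end{lemma}
\begin{proof}
Subdivide the first facet of a shelling by $z$. Let $G$ be the next facet, with restriction face $R$, and let $A=G\setminus R$. Then $G$ meets the union of the earlier facets in $A*\partial R$, so the current link of $A$ is $\partial(R\cup z)$. The flip at $A$ extends the cone over $G$. Continue along the shelling.
\end{proof}

We use three further results.
\begin{itemize}
\item[(R1)] Every triangulated sphere is the boundary of a shellable ball in which it is induced \cite[Theorem 5.8]{Pac}.
\item[(R2)] If $\dim\Omega\leq d$, every proper $(d+1)$-coloring of a subcomplex $S\subsetneq\Omega$ extends to a proper $(d+1)$-coloring of an iterated stellar subdivision of $\Omega$ that contains $S$ \cite[Theorem 3.1]{IKN}.
\item[(R3)] If a finite complex embeds piecewise linearly in a PL manifold, then it is a subcomplex of some triangulation of that manifold \cite[Theorem 2]{AP}.
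\end{itemize}

\section{A Pachner theorem for flag manifolds}\label{s3}
In this section $M$ is a closed PL $d$-manifold with $2\leq d\leq4$. The proof of Theorem \ref{main}(1) has four steps.
\begin{itemize}
\item[Step 1:] We describe flag triangulations by arbitrary triangulations with some edges marked.
\item[Step 2:] We find a marked edge that lies in few marked triangles.
\item[Step 3:] We make its link small by flips and remove its mark. When no marks are left, Theorem \ref{pachner} applies.
\item[Step 4:] We convert these operations into subdivisions of edges with small links.
\end{itemize}

\subsection{Step 1: Markings and fillings}
\begin{definition}
A \emph{marking} of a complex $K$ is a set $E$ of edges such that every clique of $E$ is a face of $K$. These cliques, including all vertices, are the \emph{marked} faces. A \emph{filling} $X$ of $(K,E)$ keeps the marked faces and replaces each unmarked face $\sigma$, in order of increasing dimension, by a flag ball $X[\sigma]$. The boundary of $X[\sigma]$ must be the already subdivided $\partial\sigma$, and it must be induced in $X[\sigma]$.
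\end{definition}

\begin{lemma}\label{fill}
Every filling is flag.
\end{lemma}
\begin{proof}
The \emph{carrier} of a face of $X$ is the smallest face of $K$ containing it. Since boundaries are induced, an edge of $X$ is either marked, or has an unmarked carrier which is also the carrier of one of its endpoints.

Let $Q$ be a clique. If $Q$ consists of vertices of $K$, it is a marked face. Otherwise choose $u\in Q$ whose carrier $\sigma$ has maximal dimension. All edges of $Q$ at $u$ have carrier $\sigma$, so all vertices of $Q$ lie in $X[\sigma]$. Every edge of $Q$ is then a marked edge of $\sigma$ or has the carrier of an endpoint. Hence $Q$ is a clique of the flag complex $X[\sigma]$.
\end{proof}

In particular, the subdivided boundary of an unmarked face is flag, so we may always take $X[\sigma]$ to be a cone. We denote this filling by $\beta(K,E)$. It is the barycentric subdivision relative to the marked faces. Equivalently, it arises by stellar subdivision of the unmarked faces in any order in which each face precedes its subfaces. If $K$ is flag and all edges are marked, the only filling is $K$ itself.

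We use two operations on marked triangulations. A \emph{marked flip} passes from $(K,E)$ to $(K',E)$, where $K'$ differs from $K$ by a flip and $E$ is a marking of both. An \emph{unmarking} passes from $(K,E)$ to $(K,E\setminus\{e\})$.

\subsection{Step 2: Finding an edge in few marked triangles}
Put $t(M)=5$ for $d\leq3$ and $t(M)=17+4b_2(M)^{1/3}$ for $d=4$.

\begin{lemma}\label{sparse}
Every non-empty marking of a triangulation $K$ of $M$ contains an edge that lies in at most $t(M)$ marked triangles.
\end{lemma}
\begin{proof}
For $d\leq3$, take an endpoint of a marked edge. The marked edges and triangles at this vertex form a planar graph in its link, and this graph has a vertex of degree at most $5$.

Let $d=4$, and let $F$ be the complex generated by the marked edges and triangles. We derive a weak form of the inequality in \cite[Remark 1.1]{Adi} with mod $2$ coefficients. Let $\Theta$ be five linear forms whose coefficients are independent variables over $\mathbb F_2$, let $k$ be the field they generate, and put $A=k[K]/(\Theta)$. By \cite[Theorems 1.3 and 1.4]{NS}, the quotient $\bar A$ of $A$ by its socle in degrees below $5$ is Gorenstein, and the kernel of $A_3\to\bar A_3$ has dimension $10b_2(M)$. By the Lefschetz theorem for pseudomanifolds in characteristic $2$ (\cite{APP}, \cite[Section 4]{KX}), there is a linear form $\ell$ with $\ell\bar A_2=\bar A_3$. Hence $\dim(A/\ell A)_3\leq10b_2(M)$. Since $k[F]$ is a quotient of $k[K]$, we get $\dim k[F]_3-6\dim k[F]_2\leq10b_2(M)$, that is,
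$$f_2(F)\leq4f_1(F)+5f_0(F)+10b_2(M).$$
Suppose that every edge of $F$ lies in at least $t\geq18$ triangles of $F$. Then every vertex of $F$ has degree greater than $t$. So $5f_0\leq f_1$ and $f_1\geq t^2/2$, while $f_2\geq tf_1/3$. It follows that $(t-15)t^2\leq60b_2(M)$, and thus $t\leq15+4b_2(M)^{1/3}$.
\end{proof}

\subsection{Step 3: Removing the marks}
\begin{lemma}\label{disc}
Let $L$ be a triangulated sphere of dimension $1$ or $2$, and let $W$ be a set of its vertices. If $f_0(L)>\max\{4,19|W|\}$, then $L$ contains a ball $D$ of the same dimension that has at least two interior vertices and no interior face contained in $W$.
\end{lemma}
\begin{proof}
If $L$ is a cycle, take the union of the stars of two adjacent vertices outside $W$. Now let $\dim L=2$.

Suppose that some $u\notin W$ has at most one neighbor in $W$. The chords of the cycle $\lk(u)$ do not cross, so at least two of its vertices are incident with no chord. One of them, say $v$, lies outside $W$. Then $u$ and $v$ have exactly two common neighbors, and $D=\st(u)\cup\st(v)$ is a disc with interior vertices $u,v$. Each of its interior faces contains $u$ or $v$.

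Otherwise, choose for each $u\notin W$ a path $xuy$ with $x,y\in W$. These paths form a loopless plane multigraph on $W$ with more than $18|W|$ edges. Group together the edges that are joined by a sequence of faces that are digons. By Euler's formula there are at most $3|W|$ groups. So some seven paths with common ends $x,y$ bound six consecutive digons with no vertex of $W$ inside. At most one digon contains an edge $xy$ of $L$. Let $D$ be the union of three consecutive digons that do not.
\end{proof}

\begin{proposition}\label{marked}
Any two marked triangulations of $M$ are connected by marked flips, by unmarkings of edges lying in at most $38t(M)$ facets, and by the inverses of these unmarkings.
\end{proposition}
\begin{proof}
By Theorem \ref{pachner} it suffices to reach the empty marking. Choose $e$ by Lemma \ref{sparse}. Let $L=\lk(e)$, and let $W$ be the set of vertices that form a marked triangle with $e$.

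Suppose that $f_0(L)>\max\{4,19|W|\}$, and take $D$ from Lemma \ref{disc}. The ball $e*D$ is shellable because $\dim D\leq2$. Its interior faces are the sets $e\cup\rho$ with $\rho$ interior to $D$, and none of them is marked. By Lemma \ref{cone}, marked flips replace $e*D$ by the cone over its boundary. In $L$ this replaces $D$ by a cone, so $f_0(L)$ drops and $W$ is unchanged.

After finitely many rounds, $L$ has at most $38t(M)$ facets, and we unmark $e$. No edge was marked along the way, so induction on $|E|$ finishes the proof.
\end{proof}

\subsection{Step 4: Converting marked moves into edge subdivisions}
We need a relative version of the theorem of Lutz and Nevo, which we prove directly. Fix a flag complex $S$, and consider complexes $K$ in which $S$ is an induced subcomplex. Call an edge \emph{free} if it is not in $S$. Write $\beta(K)$ for $\beta(K,E)$, where $E$ is the edge set of $S$. The next lemma adapts \cite[Proposition 3.1]{LN}.

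\begin{lemma}\label{bary}
Let $\rho$ be a vertex or an edge, and let $L$ be an induced subcomplex of $\lk(\rho)$. Subdividing all faces $\rho\cup\tau$ with $\tau\in L$ and $|\rho\cup\tau|\geq2$, in order of decreasing dimension, is a composition of edge subdivisions. Each subdivided edge contains $\rho$ or a new vertex. Consequently, $\beta(K)$ arises from $K$ by subdividing free edges.
\end{lemma}
\begin{proof}
Let $\rho$ be an edge. We get the same complex by first subdividing $\rho$, with midpoint $m$, and then applying the operation to $(m,L)$. Indeed, both procedures commute with joins. On a simplex $\rho\cup\tau$ with $\tau\in L$, both give the faces consisting of a proper subset of $\rho$, the new vertices of a chain $\tau_1\subsetneq\dots\subsetneq\tau_k\subseteq\tau$, and a subset of $\tau_1$ (of $\tau$, if $k=0$).

Now let $\rho$ be a vertex, and choose a vertex $w\in L$. Since $L$ is induced, we may treat the faces containing $w$ first. So the operation is that for $(\rho w,\lk_L(w))$, followed by that for $(\rho,L\setminus w)$. Induction on $f_0(L)$ proves the first two claims.

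For the last claim, order the vertices outside $S$. For each of them in turn, subdivide the faces of $K$ that contain it but no earlier one.
\end{proof}

Call a face $\sigma\notin S$ with $|\sigma|\geq2$ \emph{good in $K$} if $\beta(K)$ and $\beta(\sd_\sigma K)$ are connected by subdivisions of free edges and their inverses, through flag subdivisions of $K$. Here subdivisions are geometric, leave $S$ intact, and are identified if they have a carrier-preserving isomorphism. In all of them $S$ is induced.

\begin{lemma}\label{good}
Every face $\sigma\notin S$ with $|\sigma|\geq 2$ is good.
\end{lemma}
\begin{proof}
We start with three observations on a free edge $e$.

(i) \emph{If $K$ is flag, then $e$ is good.} By Lemma \ref{bary}, we can pass from $\beta(K)$ to $K$, then to $\sd_eK$, and then to $\beta(\sd_eK)$.

(ii) \emph{If $e$ is good in $F=\st(e)\cup S$, then it is good in $K$.} Extend each subdivision $F'$ of $F$ to $K$ by coning over the faces of $K\setminus F$ in order of increasing dimension. This takes $\beta(F)$ to $\beta(K)$, takes $\beta(\sd_eF)$ to $\beta(\sd_eK)$, and commutes with edge subdivisions of $F'$. It also preserves flagness. Indeed, the cone points in a clique correspond to a chain of faces, and the other vertices form a face of $F'$ lying in the smallest member of that chain.

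(iii) \emph{Let $f\neq e$ be good in $K$ and in $\sd_eK$. If $e$ and $f$ lie in a triangle, assume also that the edges $zx$ and $bm$ of Lemma \ref{commute} are good. If $e$ is good in $\sd_fK$, then it is good in $K$.} This follows from Lemma \ref{commute}.

We now prove the following by induction on $k\geq-1$. A free edge $e$ is good whenever $\lk(e)=P*L$, where $\dim L\leq k$, the complex $P$ is flag, and any two vertices of $P$ that are adjacent in $S$ are adjacent in $P$. Taking $P=\{\emptyset\}$ then covers all free edges.

By (ii) we may replace $K$ by $\st(e)\cup S$ at any time. Write $e=ab$ with $a\notin S$. Suppose that $L$ has a vertex $x\in S$, and put $f=ax$. The four edges required to be good in (iii) have links $P'*P*\lk_L(x)$, where $P'$ is $b$, $z$, $\partial(bm)$ or $\partial(zx)$. They are good by induction. So we may pass to $\sd_fK$, which replaces $x$ in $L$ by a new vertex. We can therefore assume that $L$ has no vertex in $S$.

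Next let $f$ be an edge of $L$. Its links in $K$ and $\sd_eK$ are $P'*P*\lk_L(f)$, where $P'$ is $e$ or $z*\partial e$. By induction and (iii) we may pass to $\sd_fK$. By Lemma \ref{bary}, such steps replace $L$ by its barycentric subdivision, so we can assume that $L$ is flag.

Now $\st(e)$ is flag and contains every edge of $S$ between two of its vertices. Hence $\st(e)\cup S$ is flag, and (i) applies.

Finally, let $|\sigma|\geq3$, and choose a free edge $e\subset\sigma$ with midpoint $z$. Then $\sd_e\sd_\sigma K=\sd_{\sigma'}\sd_eK$, where $\sigma'=(\sigma\setminus e)\cup z$. Induction on $|\sigma|$ completes the proof.
\end{proof}

\begin{proposition}\label{relative}
Let $B$ and $B'$ be shellable flag $d$-balls with the same boundary $S$, induced in both. Then they are connected by subdivisions of interior edges and their inverses, through flag balls in which $S$ is induced.
\end{proposition}
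\begin{proof}
By Lemma \ref{cone}, flips connect both balls to $z*S$, and $S$ stays induced. Each flip is a stellar subdivision followed by an inverse one, at faces not in $S$. By Lemma \ref{good} we can connect $\beta(B)$ to $\beta(B')$. By Lemma \ref{bary} we can connect these to $B$ and $B'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1) and of the upper bound in Theorem \ref{four}}
Given two flag triangulations, mark all their edges, connect them by Proposition \ref{marked}, and apply $\beta$ to every term. It remains to realize each step by edge subdivisions.

Consider a marked flip from $A*\partial R$ to $\partial A*R$. Marked faces with at least two vertices belong to both triangulations, so they are interior to neither ball. Thus the subdivided balls $B$ and $B'$ have the same boundary $S$, induced in both. They are flag and shellable, so Proposition \ref{relative} connects them. Up to isomorphism there are finitely many such pairs, and we fix one sequence for each. The edges subdivided then lie in a number of facets that is bounded in terms of $d$.

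We must check flagness in $M$. The ball $A*\partial R$ is induced in $K$, and so $B$ is induced in $\beta(K,E)$. Replace $B$ by any flag ball $B''$ with induced boundary $S$. A clique containing an interior vertex of $B''$ is a clique of $B''$. Any other clique is a face of $\beta(K,E)$ that is not interior to $B$. So the result is flag.

Now consider the unmarking of an edge $e$. We obtain $\beta(K,E\setminus\{e\})$ from $\beta(K,E)$ by subdividing the marked faces containing $e$ in order of decreasing dimension. By Lemma \ref{bary} this is a sequence of edge subdivisions, so all its terms are flag. The subdivided edges are interior to $\st_K(e)$, which ends up with at most $(d+1)!\cdot38t(M)$ facets. Altogether $N=O(t(M))$. \qed

\subsection{Balanced flag triangulations}\label{bal}
We prove Theorem \ref{balanced}(1) for $d\leq4$. The next lemma, and the construction following it, are valid for every $d$.

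\begin{lemma}\label{colorfill}
Let $S$ be a flag sphere of dimension less than $d$ with a proper $(d+1)$-coloring. Then $S$ is the induced boundary of a flag ball to which the coloring extends.
\end{lemma}
\begin{proof}
Applying (R2) to the cone over $S$ gives a properly colored ball $\Omega$ with boundary $S$. We apply the balanced stellar subdivision of \cite{Fisk, IKN} to each face $\rho\in\Omega\setminus S$ with $|\rho|\geq2$, in order of decreasing dimension. It replaces $\rho$ by the complement of $\rho$ in the cross-polytope boundary with antipodal pairs $v,v_\rho$ for $v\in\rho$. The vertex $v_\rho$ gets the color of $v$.

The faces of the result are the sets $\rho_0\cup\{v_{\rho_i}:1\leq i\leq k,\ v\in C_i\}$. Here $\rho_0$ is a face of $S$ or a vertex, $\rho_0\subsetneq\rho_1\subsetneq\dots\subsetneq\rho_k$ with $\rho_i\in\Omega\setminus S$ for $i\geq1$, and $\emptyset\neq C_i\subseteq\rho_i\setminus\rho_{i-1}$. Since $S$ is flag, these are conditions on pairs of vertices. So the result is flag, and $S$ is induced in it.
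\end{proof}

Equip a marked triangulation with a linear order on its vertices and a $(d+1)$-coloring that is proper on the marked edges. There are finitely many types of ordered, colored, marked simplices. Using Lemmas \ref{fill} and \ref{colorfill}, choose one colored ball for each unmarked type, by induction on the dimension. This defines a balanced flag filling $\gamma(K,E)$, in which each facet of $K$ is cut into a bounded number of pieces.

A marked flip changes $\gamma(K,E)$ only inside the flipped ball, and an unmarking changes it only inside the star of the edge. So Proposition \ref{marked} yields color-preserving local moves of bounded size. New vertices may receive any color and any position in the order.

It remains to match colors and orders at a stage where $E=\emptyset$. By (R1) and Lemma \ref{cone}, flips replace the star of a vertex $v$ by a shellable ball, and further flips replace that ball by a cone again. This exchanges $v$ for a vertex with any prescribed color and position. We do this for each vertex. \qed

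\section{Four moves in dimension three}\label{s4}
In this section $X$ is a flag triangulation of a closed $3$-manifold. The link of an edge is an induced cycle, whose length is the \emph{degree} of the edge. Subdividing $f$ raises the degree of each edge of $\lk(f)$ by one and leaves the other old degrees unchanged. The two halves of $f$ have degree $\deg f$, and the other new edges have degree $4$.

\subsection{Reducible edge subdivisions}
Write $X\approx X'$ if $X$ and $X'$ are connected, through flag complexes, by subdivisions of edges of degree at most $7$ and their inverses. Call an edge $e$ \emph{reducible} if $X\approx\sd_eX$. By Theorem \ref{main}(1), the first claim of Theorem \ref{three} follows once every edge is shown to be reducible.

The edges $zx$ and $bm$ in Lemma \ref{commute} have degree $4$. This gives:
\begin{itemize}
\item[($*$)] If $f\neq e$ has degree at most $7$ in both $X$ and $\sd_eX$, then $e$ is reducible in $X$ if and only if it is reducible in $\sd_fX$.
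\end{itemize}
The two degrees of $f$ agree unless $e\in\lk(f)$, in which case they differ by one.

For a cycle $C$ and a vertex set $Y$, let $\nu_Y(C)$ be the number of vertices of $C$ in $Y$ plus the number of maximal arcs of $C$ outside $Y$.

\begin{lemma}\label{shrink}
Let $e=ab$ have link $C$. Suppose that $\nu_Y(C)\leq7$ and that $\deg(bc)\leq6$ for all vertices $c$ of $C$ outside $Y$. Then $e$ is reducible.
\end{lemma}
\begin{proof}
If $Y$ misses $C$, add a vertex of $C$ to $Y$. Using ($*$), we shrink each arc outside $Y$ to one vertex. We stop as soon as $\deg e\leq7$, so we may assume $\deg e\geq8$ before each step.

Let $c$ be a vertex of $\lk(e)$ with neighbors $p,q$ on this cycle and with $\deg(bc)\leq7$. The \emph{double subdivision at $c$} subdivides $bc$ with midpoint $c'$, and then $ac'$ with midpoint $c''$. Both steps are allowed by ($*$). Afterwards $c''$ has replaced $c$ in $\lk(e)$, and
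$$\lk(c'')=\partial(pq)*\partial(ac')*\partial(bc).$$
The degrees of $bp$ and $bq$ have grown by one. The degrees of $br$ for the other old vertices $r$ of $\lk(e)$ are unchanged.

Let $c_0,c_1,\dots,c_k$ be a maximal arc outside $Y$ with $k\geq1$. Let $v\in Y$ precede it and $c_{k+1}\in Y$ follow it. Perform the double subdivision at $c_0$ and put $u=c_0''$. We remove $c_1,\dots,c_k$ from $\lk(e)$ in turn.

Suppose that $v,u,c_i,c_{i+1}$ are consecutive and that $\deg(bc_i)\leq7$. Perform the double subdivision at $c_i$. The resulting complex is $\sd_fX^*$, where $f=uc_{i+1}$ is a new edge with midpoint $c_i''$ and link $\partial(ac_i')*\partial(bc_i)$. The complex $X^*$ is flag provided that $u$ and $c_{i+1}$ have no common neighbors other than $a,b,c_i,c_i',c_i''$.

The other neighbors of $u$ are $v$ and the vertices $c_j,c_j'$ with $j<i$. Since the link of $e$ is always an induced cycle, $c_{i+1}$ is adjacent neither to $v$ nor to any such $c_j$. When $c_j'$ was created, all its neighbors except $c_j$ were neighbors of $c_j$. Every edge created since then contains a midpoint as an endpoint and, if it contains $c_j'$, joins it to a later midpoint. So $c_{i+1}$ is not adjacent to $c_j'$ either, and $X^*$ is flag.

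The edge $f$ has degree $4$ in $X^*$ and degree $5$ in $\sd_eX^*$, so ($*$) lets us pass to $X^*$. There $u$ is followed by $c_{i+1}$ in $\lk(e)$, and $\deg(bc_{i+1})$ has grown by exactly one. Hence we can continue along the arc. Different arcs are separated by vertices of $Y$, so the degree bounds for the other arcs are unaffected.
\end{proof}

\begin{lemma}\label{seven}
Let $L$ be a flag $2$-sphere and $Y$ a non-empty set of its vertices. Then $\nu_Y(\lk_L(w))\leq7$ for some $w\in Y$.
\end{lemma}
\begin{proof}
Let $H$ be the plane graph induced on $Y$. For $w\in Y$, let $t_w$ be its degree in $H$, and write $\nu_Y(\lk_L(w))=t_w+g_w$. If $t_w\leq3$, this sum is at most $6$. So suppose that $t_w\geq4$ and $t_w+g_w\geq8$ for all $w$.

Every face of $H$ has at least three corners. Since $L$ is flag, a face with exactly three corners is a triangle of $L$. Hence $g_w$ of the corners at $w$ belong to faces with at least four corners. Distributing each face equally among its corners, Euler's formula gives
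$$2\leq\sum_{w\in Y}\Bigl(1-\frac{t_w}2+\frac{t_w-g_w}3+\frac{g_w}4\Bigr)=\sum_{w\in Y}\Bigl(1-\frac{2t_w+g_w}{12}\Bigr)\leq0,$$
a contradiction.
\end{proof}

\begin{proposition}
Every edge of $X$ is reducible.
\end{proposition}
\begin{proof}
Fix a vertex $z$ with link $L$. For distinct vertices $w_1,\dots,w_i$ of $L$, let $X(w_1,\dots,w_i)$ arise by subdividing $zw_1,\dots,zw_i$ in this order, with midpoints $w_j'$. Let $Y$ be the set of remaining vertices of $L$, and let $w\in Y$.

The link of $zw$ is now $\lk_L(w)$, with each $w_j$ replaced by $w_j'$. An edge $ww_j'$ has degree $4$ when it is created. Its link contains only two edges at $z$, and each is subdivided at most once later. So $\deg(ww_j')\leq6$. By Lemma \ref{shrink}, the edge $zw$ is reducible if $\nu_Y(\lk_L(w))\leq7$. By Lemma \ref{seven}, we can always choose such a $w$ as the next vertex. Thus every $X(w_1,\dots,w_i)$ is equivalent to $X(\pi)$ for some ordering $\pi$ of all vertices of $L$.

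All the complexes $X(\pi)$ are equivalent. Indeed, if $p<q<r$ is a triangle of $L$, then $zpqr$ is cut into
$$p'pqr,\quad p'q'qr,\quad p'q'r'r,\quad zp'q'r'.$$
Transposing two consecutive vertices $w<x$ of $\pi$ changes nothing if they are not adjacent. If they are adjacent, it exchanges the edges $w'x$ and $x'w$. Both have degree $4$, and subdividing them gives the same complex.

Starting once from the empty sequence and once from $(w)$, we get $X\approx X(w)=\sd_{zw}X$.
\end{proof}

\subsection{Degree seven is necessary}
We construct a graph $G$ whose edges have degree at least $7$ in every flag $3$-manifold containing it.

Hyperbolic $3$-space has a tiling by regular tetrahedra and octahedra whose vertex figures are rhombicuboctahedra. It arises by Wythoff's construction from the cocompact reflection group with cyclic diagram $(3,3,3,4)$, ringing a node that is not on the branch labeled $4$. By Selberg's lemma and residual finiteness, the tiling descends to a closed manifold $M_0$ of arbitrarily large injectivity radius. Let $G_0$ be its graph.

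All edges of the tiling have equal length, and the edges of a rhombicuboctahedron join exactly its closest pairs of vertices. So the neighbors of any vertex induce the graph of the rhombicuboctahedron, and every clique of $G_0$ is a face of the tiling.

Let $\mathcal D$ be the set of diagonals of the octahedra, and let $U=\mathbb F_2^{\mathcal D}$. Let $U_v$ be the span of the diagonals with endpoint $v$. Take a copy of $G_0$ for each $\varepsilon\in U$. Identify the copies $\varepsilon$ and $\varepsilon'$ of a vertex $v$ whenever $\varepsilon-\varepsilon'\in U_v$, and call the result $G$. No diagonal is an edge, so the subspaces $U_v$ for the vertices of a clique are independent. It follows that every edge, every triangle, and hence every clique of $G$ with at least two vertices lies in a unique copy.

The clique complex of $G$ embeds in a closed $3$-manifold $M$. To see this, start with the copies of $M_0$. To identify two vertices, remove two small balls that meet the complex only in these vertices, and glue their boundary spheres so that the vertices match. Each such step is a connected sum or a handle addition. By (R3) and Lemma \ref{fill}, some flag triangulation of $M$ contains $G$.

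Let $X$ be any flag triangulation of $M$ containing $G$, and let $ab$ be an edge in the copy $\varepsilon$. The sphere $\lk(a)$ contains the graph of the rhombicuboctahedron. This graph is $3$-connected, so its embedding is unique. Thus the four neighbors of $b$ in it appear on $\lk(ab)$ in their standard cyclic order. Three of the four consecutive pairs $x,y$ are diagonals of octahedra.

Such a pair is not an edge of $X$. Otherwise the cycle $\lk(xy)$ would contain the equatorial $4$-cycle of the octahedron, and also a fifth vertex, namely $a$ in the copy $\varepsilon+xy$. Therefore $\deg(ab)\geq4+3=7$.

Subdividing an edge of degree at most $6$, or undoing such a subdivision, deletes only edges of degree at most $6$. So these moves never destroy $G$. In a barycentric subdivision, every edge of degree greater than $6$ joins an old vertex to the midpoint of an old edge. These edges form no triangle, so no barycentric subdivision contains $G$. This completes the proof of Theorem \ref{three}. \qed

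\section{Obstructions}\label{s5}
\subsection{Closed manifolds}
Let $F_n$ be the join of three sets of $n$ points. It is flag and $3$-colorable, and each of its edges lies in $n$ triangles.

\begin{lemma}\label{frozen}
If a flag triangulation of a closed $d$-manifold contains $F_n$, then so does every flag triangulation obtained from it by a local move of size less than $n/(d-1)$. If $n\geq2^d$, no barycentric subdivision of a $d$-manifold contains $F_n$.
\end{lemma}
\begin{proof}
Each edge of $F_n$ lies in at least $n/(d-1)$ facets, so it is not interior to the replaced ball. Hence all edges of $F_n$ survive, and by flagness so do its triangles.

In a barycentric subdivision, take a vertex of $F_n$ that represents a face of maximal dimension. Its $2n$ neighbors in $F_n$ represent proper non-empty subfaces, so $2n\leq2^{d+1}-2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(2) and \ref{balanced}(1) for $d\geq5$]
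The join of three $2n$-cycles is a $5$-sphere containing $F_n$. Suspend it to dimension $d$ and form the connected sum with a triangulation of $M$. Marking the edges of $F_n$ and applying $\gamma$ from Section \ref{bal} gives a balanced flag triangulation $X_n$ of $M$ containing $F_n$. For $n>(d-1)N$, every triangulation in the class of $X_n$ contains $F_n$. A finite complex contains $F_n$ for only finitely many $n$, so there are infinitely many classes.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{four}]
A generic PL map $F_n\to\mathbb R^4$ has finitely many double points, all interior to triangles. Let $V$ be a small regular neighborhood of the image of the graph of $F_n$. The $n^3$ triangles meet $\partial V$ in disjoint closed curves. Attaching $2$-handles along these curves gives a $4$-manifold containing $F_n$. Its double $M$ has a handle decomposition with $2n^3$ handles of index $2$, so $b_2(M)\leq2n^3$. By (R3) and Lemma \ref{fill}, some flag triangulation of $M$ contains $F_n$. By Lemma \ref{frozen}, moves of size less than $n/3$ do not connect it to a barycentric subdivision.
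\end{proof}

\subsection{Shellings}
\begin{proof}[Proof of Theorem \ref{balanced}(2)]
Let $K_0$ be a barycentric subdivision of a triangulation of $M$. It is balanced and flag, its boundary is flag, and each facet has at most one boundary ridge.

For each boundary ridge $R$ we build a stacked ball $T_R$. Start with a \emph{root} simplex containing $R$. Then, for $N$ rounds, attach simplices with new vertices along all boundary ridges except $R$. Form the sphere $T_R\cup(w*\partial T_R)$. Take its connected sum with $K_0$ along $w*R$ and the facet of $K_0$ containing $R$. Doing this for all $R$ gives a triangulation $K$ of $M$, in which the facets with a boundary ridge are the roots.

The subcomplex $F=\partial K\cup\bigcup_RT_R$ is flag and properly $(d+1)$-colorable. Since $d\geq3$, every edge of $T_R$ lies in a facet outside $F$. By stellar subdivisions of facets outside $F$, we can arrange that all these edges lie in more than $N$ facets. Mark the edges of $F$, and let $X=\gamma(K,E)$.

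Let $Y\supseteq X$ be a triangulation of $M$, and let $Y'$ be a flag complex obtained from $Y$ in at most $N$ shellings and inverse shellings. A facet of $X$ can be removed only if it is a root, or if an adjacent facet of $X$ was removed earlier. So every removed facet of $X$ belongs to some $T_R$. Its edges lie in more than $N$ facets of $X$, so they survive all steps. By flagness, the facet belongs to $Y'$. Thus $Y'\supseteq X$.

It follows that every flag complex reachable from $X$ contains $X$. Since $K_0$ has fewer facets than $X$, it is not reachable.
\end{proof}

\section{Open problems}\label{s6}
\subsection{Optimal moves for spheres}
The $600$-cell shows that edges of degree $4$ do not suffice for $S^3$, so the optimal bound there is $5$, $6$ or $7$. For $S^4$ our proof gives no useful value of $N$.

\begin{question}
What is the least $N$ in Theorem \ref{main}(1) for $S^3$ and for $S^4$?
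\end{question}

\subsection{Larger missing faces}
Consider triangulations whose minimal non-faces have dimension at most $j$; the flag case is $j=1$. In the join of $j+2$ long cycles, every $j$-face lies in many facets. So no small move changes this $(2j+3)$-sphere within the class.

\begin{question}
For $j\geq2$, do finitely many local moves connect these triangulations of $S^d$ whenever $d\leq2j+2$?
\end{question}

\end{document}
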